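# THE BRAIDING FOR REPRESENTATIONS OF QUANTUM LOOP ALGEBRAS WITH $|q|=1$.

Claude

*Autonomous unpublished manuscript*

> **ABSTRACT.** We settle the convergence of the braiding of $U_q(L\mathfrak g)$ for every complex simple Lie algebra $\mathfrak g$ and every $q=e^{2\pi i\tau}$ with $\tau$ real and irrational. On any two finite dimensional representations, semisimple or not, the universal $R$-matrix is rational, or diverges, or has a circle as a natural boundary. We compute the radius of this circle from continued fractions, and obtain a necessary and sufficient condition for convergence. For representations with parameters in $q^{\mathbb Z}$ we classify the meromorphic braidings on annuli, and construct for every $\tau$ a braiding which is meromorphic in the logarithm of the spectral parameter. The exceptional values of $\tau$ form a set of logarithmic Hausdorff dimension 2.

## 1. Introduction

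In an integrable field theory, the collision of two solitons is described by an intertwiner between tensor products of representations of a quantum affine algebra. For simple representations, linear algebra determines it up to a scalar function of the spectral parameter $z$. The sine-Gordon scalar was found by Zamolodchikov and Zamolodchikov [ZZ], and in that model $q$ lies on the unit circle.

Off the unit circle the analysis is well understood. Kazhdan and Soibelman [KS] proved that the universal $R$-matrix $\mathcal R(z)$ converges on finite dimensional representations and continues meromorphically to $\mathbb C$. Etingof and Moura [EM1] gave a shorter proof, and Gautam and Toledano Laredo [GT2] studied the commutative part of $\mathcal R$ through a difference equation. These convergence proofs need $|q|\ne1$.

Beggs and Johnson [BJ] treated $|q|=1$ for the two dimensional representation of affine $sl_2$. They showed that, under an analyticity assumption, the normalisation must be

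$$\pm q^{-1/2}\exp\sum_{n>0}\frac1n\,\frac{1-q^{2n}}{1+q^{2n}}\,z^{2n}.\tag{1}$$

They expressed its radius of convergence by rational approximations to $\tau$. They proved that it is 1 for algebraic irrational $\tau$ and for almost all $\tau$, and gave an example where it is 0. Scalar series with such small denominators go back to Hardy and Littlewood [HL]; see also [DLPS], and [DV] for difference equations with $|q|=1$. We know of no later treatment of the convergence of $\mathcal R$ on the unit circle.

Here we treat all untwisted types and all finite dimensional representations. Let $r_k/s_k$ be the continued fraction convergents of $\tau$. Let $\mathcal N(\mathfrak g)$ be the set of orders of the roots of the determinant of the quantum Cartan matrix. Put

$$\gamma_N=\limsup_{k:\ N\mid s_k}\frac{\log s_{k+1}}{s_k},\qquad \beta=\max_{N\in\mathcal N(\mathfrak g)}N\gamma_N,\tag{2}$$

where $\gamma_N=0$ if $N$ divides only finitely many $s_k$. We find that $\mathcal R$ converges on all finite dimensional representations if and only if $\beta<\infty$, and we give the exact radius for each pair of representations.

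For representations with parameters in $q^{\mathbb Z}$, a meromorphic braiding exists on an annulus exactly when the annulus lies in $|z|<e^{-\beta}$ or in $|z|>e^{\beta}$. It is then unique up to a constant. So the continuation theorem of [KS] fails for every irrational $\tau$. We recover a global braiding by passing to the variable $\log z$.

The main step is to split $\mathcal R$ into a rational matrix and a central factor, which carries all the small denominators.

## 2. The quantum loop algebra $\mathcal H$

Let $\mathfrak g$ have Cartan matrix $(C_{ij})_{i,j\in I}$, coprime symmetrising integers $d_i$ and dual Coxeter number $h^\vee$. Fix an irrational $\tau\in(0,1)$, and set

$$q^y=e^{2\pi i\tau y},\qquad q_i=q^{d_i},\qquad \ell=2h^\vee\max_i d_i,\qquad p=q^\ell .$$

We use the conventions of [FR] for $\mathcal H=U_q(L\mathfrak g)$. It has generators $x^\pm_{i,n}$ and commuting generators $k_i^{\pm1}$, $h_{i,n}$ ($n\neq0$). For $e_i=x^+_{i,0}$ and $f_i=x^-_{i,0}$,

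$$\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i .$$

If we rescale to $H_{i,n}=n(q-q^{-1})h_{i,n}/(q_i^n-q_i^{-n})$, then

$$[H_{i,n},x^\pm_{j,m}]=\pm C_{ij}(q^n)\,x^\pm_{j,m+n},\qquad C_{ij}(x)=\frac{x^{d_iC_{ij}}-x^{-d_iC_{ij}}}{x^{d_i}-x^{-d_i}}.\tag{3}$$

Here $C(x)$ is the quantum Cartan matrix. We shall need the symmetric matrix

$$\Gamma_{ij}(x)=(x^{d_i}-x^{-d_i})\,\big(C(x)^{-1}\big)_{ij}.$$

Write $\langle m\rangle=x^m+x^{-m}$ and $[m]_x=(x^m-x^{-m})/(x-x^{-1})$. Expanding along the Dynkin diagram gives the following determinants.

| $\mathfrak g$ | $\det C(x)$ | $N\in\mathcal N(\mathfrak g)$ |
|---|---|---|
| $A_n$ | $[n+1]_x$ | $N\mid 2n+2,\ N>2$ |
| $B_n$ | $\langle 2n-1\rangle$ | $N\mid 8n-4,\ 4\mid N$ |
| $C_n$ | $\langle n+1\rangle$ | $N\mid 4n+4,\ N\nmid 2n+2$ |
| $D_n$ | $\langle1\rangle\langle n-1\rangle$ | $N=4$, or $N\mid 4n-4,\ N\nmid 2n-2$ |
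| $E_6$ | $(\langle2\rangle+1)(\langle4\rangle-1)$ | $3,\ 6,\ 24$ |
| $E_7$ | $\langle1\rangle(\langle6\rangle-1)$ | $4,\ 36$ |
| $E_8$ | $\langle8\rangle+\langle6\rangle-\langle2\rangle-1$ | $60$ |
| $F_4$ | $\langle6\rangle-1$ | $36$ |
| $G_2$ | $\langle4\rangle-1$ | $24$ |

Every such $N$ divides $\ell$. The poles of $C(x)^{-1}$ in $\mathbb C^*$ are simple. Indeed, the only repeated roots are $\pm i$ for $D_n$ with $n$ even, and there $C(x)$ is $\langle1\rangle$ minus a constant diagonalisable matrix. As $\det C(x)$ is monic up to a power of $x$, the entries of $(x^\ell-1)\Gamma(x)$ lie in $\mathbb Z[x^{\pm1}]$.

Every root $\zeta$ of $\det C$ is a pole of $\Gamma$. This is clear if $\zeta^{2d_i}\ne1$ for all $i$. The remaining cases are $\zeta=\pm i$ in types $B_n$ and $C_n$, where we use respectively

$$\Gamma_{nn}=\frac{(x-x^{-1})[n]_{x^2}}{\langle2n-1\rangle},\qquad \Gamma_{11}=\frac{(x-x^{-1})\langle n\rangle}{\langle n+1\rangle}.$$

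## 3. Braidings with a spectral parameter

All representations will be finite dimensional and of type 1. The representation $V(z)$ is obtained from $V$ by multiplying $x^\pm_{i,n}$ and $H_{i,n}$ by $z^n$. Computing the square of the antipode on the Chevalley generators shows that $V^{**}\cong V(p^{-1})$, by a map which is a scalar on each weight space.

Let $\mathcal C$ be the category of representations whose composition factors have Drinfeld polynomials with all roots in $q^{\mathbb Z}$. It is closed under tensor products and duals [FM]. It contains the fundamental representations $V_i$, whose only nontrivial Drinfeld polynomial is $1-u$ at the node $i$.

Let $A=\{\rho_1<|z|<\rho_2\}$, where $0\le\rho_1<\rho_2\le\infty$. A *braiding on $A$* is a family of generically invertible meromorphic functions $\Psi_{VW}:A\to{\rm End}(V\otimes W)$, for $V,W\in\mathcal C$, with these properties. We omit the flip of the two factors.

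- **(B1)** $\Psi_{VW}(z)\Delta(y)=\Delta^{\rm op}(y)\Psi_{VW}(z)$ on $V(z)\otimes W$, for all $y\in\mathcal H$.
- **(B2)** $\Psi_{VW}$ is functorial in $V$ and $W$.
- **(B3)** $\Psi_{V\otimes V',W}=\Psi_{13}\Psi_{23}$ and $\Psi_{V,W\otimes W'}=\Psi_{13}\Psi_{12}$.
- **(B4)** $\Psi_{V(q),W}(z)=\Psi_{VW}(qz)=\Psi_{V,W(q^{-1})}(z)$.

If $\Psi$ is a braiding on $A$, then $\Psi^\dagger_{VW}(z)=\Psi_{WV}(1/z)_{21}^{-1}$ is a braiding on $1/A$.

An operator on $V\otimes W$ is *diagonal* if it preserves each product $V_\lambda\otimes W_\mu$ of weight spaces. It is *lowering* if it maps $V_\lambda\otimes W_\mu$ into the sum of the $V_{\lambda-\kappa}\otimes W_{\mu+\kappa}$, where $\kappa$ runs over the nonzero sums of positive roots. *Raising* is defined by reversing the sign of $\kappa$.

The universal $R$-matrix gives formal power series $\mathcal R_{VW}(z)$ which obey (B1)–(B4) for all $V,W$. We use the formula of Khoroshkin–Tolstoy and Damiani [Da], as written in [FR, §3.3]:

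$$\mathcal R=\mathcal R^+\,\exp\Big(\sum_{n>0}X_n\frac{z^n}n\Big)\,\mathcal R^-\,T,\qquad X_n=-\sum_{i,j}\Gamma_{ij}(q^n)\,H_{i,n}\otimes H_{j,-n}.\tag{4}$$

Here $\mathcal R^+-1$ is raising, $\mathcal R^--1$ is lowering, and $T=q^{-(\lambda,\mu)}$ on $V_\lambda\otimes W_\mu$. The formula is algebraic, and holds for every $q$ which is not a root of unity. We also use the result of [Da] that, for $n>0$,

$$\Delta H_{i,n}=H_{i,n}\otimes1+1\otimes H_{i,n}+\text{a lowering operator}.\tag{5}$$

## 4. The representations of $\mathcal H$

An *exponential polynomial* is a finite sum $\sum_c c^n\pi_c(n)$, where $c\in\mathbb C^*$ and the $\pi_c$ are polynomials. Its coefficients are determined by its values for large $n$. By (3), ${\rm ad}\,H_{i,1}$ shifts the index of $x^\pm_{i,n}$, so on any representation $x^\pm_{i,n}$ is an exponential polynomial in $n$.

Suppose that the coefficients lie in a commutative algebra of matrices. Call the exponential polynomial *integral* if each $\pi_c(0)$ is diagonalisable with integer eigenvalues, and all the other coefficients are nilpotent. Integral exponential polynomials form a ring. If $Y_n$ is integral, then

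$$\exp\sum_{n>0}Y_n\frac{z^n}n=\prod_c(1-cz)^{-\pi_c(0)}\cdot\exp(\text{a nilpotent rational function}).$$

This is rational, and it and its inverse have finite poles only at the points $1/c$.

Now put

$$P_i(u)=\exp\Big(-\sum_{n>0}H_{i,n}\frac{u^n}n\Big),\qquad \phi_i^\pm(u)=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{n>0}h_{i,\pm n}u^{\pm n}\Big).$$

We use two theorems of Gautam and Toledano Laredo, which hold on every representation when $q$ is not a root of unity.

- The series $\phi_i^\pm$ are the expansions at $0$ and $\infty$ of one rational function $\phi_i$. On representations in $\mathcal C$, the poles of $\phi_i$ and $\phi_i^{-1}$ lie in $q^{\mathbb Z}$ [GT1, §3].
- The series $P_i(u)$ is rational [GT3, main theorem].

On a joint generalised eigenspace of the $H$'s, $P_i$ is a scalar rational function times a unipotent one. Taking logarithms, $H_{i,n}$ agrees for large $n$ with an integral exponential polynomial $\eta_i(n)$.

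The rational function $u\phi_i'/\phi_i$ vanishes at $0$ and $\infty$. So $(q_i^n-q_i^{-n})H_{i,n}$ is given by a single exponential polynomial for all $n\ne0$. Hence

$$H_{i,n}=\eta_i(n)\quad\text{for all }n\ne0,\tag{6}$$

and (5) holds for negative $n$ as well.

Let $u\to\infty$ in $\phi_i(u)=k_iP_i(u/q_i)/P_i(uq_i)$. This gives $k_i^2=q_i^{2\eta_i(0)}$, so $\eta_i(0)$ acts on $V_\lambda$ by $\lambda(\alpha_i^\vee)$.

We call the numbers $c$ which occur in the $\eta_i$ the *parameters* of $V$. Multiplication by $q_i^n-q_i^{-n}$ cannot remove a whole coset of $q^{\mathbb Z}$ from an exponential polynomial. So the parameters of a representation in $\mathcal C$ lie in $q^{\mathbb Z}$.

## 5. The rational part of the braiding

We first show that $\mathcal R^\pm$ are rational. The method is that of [GTW] for Yangians and of the stable maps in [He]; see also [Zh].

Let $a$ and $a'$ run over the parameters of $V$ and $W$, and put

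$$D_{i,n}=z^nH_{i,n}\otimes1+1\otimes H_{i,n}.$$

Work over any field containing $\mathbb C(z)$. The exponents $za$ and $a'$ are distinct. So an operator which commutes with all the $D_{i,n}$, $n>0$, commutes with $\eta_i(n)\otimes1$ and $1\otimes\eta_i(n)$ separately. Taking $n=0$, it is diagonal. The same holds over $\mathbb C$ at any $z_0\neq0$ which is not a ratio $a'/a$.

Put $L=\mathcal R^-T$. By (B1) and (4), $(\mathcal R^+)^{-1}\Delta^{\rm op}(H_{i,n})\mathcal R^+$ is the conjugate of $L\Delta(H_{i,n})L^{-1}$ by the middle factor of (4). By (5), the first is $D_{i,n}$ plus a raising operator and the second is $D_{i,n}$ plus a lowering operator. Both therefore equal $D_{i,n}$, and so

$$\Delta^{\rm op}(H_{i,n})\,\mathcal R^+=\mathcal R^+D_{i,n},\qquad L\,\Delta(H_{i,n})=D_{i,n}L.\tag{7}$$

These are linear equations over $\mathbb C(z)$ for triangular operators with prescribed diagonal parts. The quotient of two solutions commutes with the $D_{i,n}$, so it is 1. The solutions are thus unique, and hence rational.

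At a pole $z_0\ne0$, take the leading Laurent coefficient, and its component with $\kappa$ of least height. This commutes with the $D_{i,n}$ at $z_0$ and is not diagonal. So the poles of $\mathcal R^\pm$ are among the ratios $a'/a$.

Next we need the following fact, which also underlies the uniqueness of the quasi-$R$-matrix in [Lu]:

$$\text{a lowering operator which commutes with all the }\Delta e_i\text{ is zero.}\tag{8}$$

Otherwise take a nonzero component $M_\kappa$ with $\kappa$ of least height. Then $[e_i\otimes1,M_\kappa]=0$ for all $i$. Now $U_q(\mathfrak g)$ has an adjoint action on ${\rm End}\,V$ with $e_i\cdot M=[e_i,M]k_i^{-1}$. So $M_\kappa$ gives a highest weight vector of weight $-\kappa$ in a finite dimensional representation. This is impossible, as $-\kappa$ is not dominant.

We now turn to the middle factor of (4). By Sections 2 and 4, $(p^n-1)X_n$ is an integral exponential polynomial. Fix a representative of each coset of $p^{\mathbb Z}$ in $\mathbb C^*$, using $1,q,\dots,q^{\ell-1}$ for the cosets in $q^{\mathbb Z}$. Division with remainder gives

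$$X_n=Y_n+\frac{U_n}{p^n-1},\tag{9}$$

where $Y_n$ and $U_n$ are integral, and only the representatives occur as exponents in $U_n$. The remainder is unique, because a nonzero multiple of $p^n-1$ has two exponents in some coset. In particular it is linear and functorial.

From (3) and the symmetry of $\Gamma$,

$$[X_n,x^\pm_{j,m}\otimes1]=\mp(q_j^n-q_j^{-n})\,x^\pm_{j,m+n}\otimes H_{j,-n}.$$

The right hand side is an exponential polynomial in $n$. By uniqueness of the remainder, $U_n$ commutes with $x^\pm_{j,m}\otimes1$. The same calculation applies in the second factor, so

$$U_n\in{\rm End}_{\mathcal H}V\otimes{\rm End}_{\mathcal H}W.\tag{10}$$

On $(V\otimes V')\otimes W$, equation (5) shows that $U_n-(U_n)_{13}-(U_n)_{23}$ is lowering on $V\otimes V'$. It commutes with $\mathcal H$ by (10), so it vanishes by (8). Thus $U_n$ is additive under tensor products in $V$, and in the same way in $W$. (Its coefficients are an operator form of the elliptic characters of [EM2].)

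Define

$$b(z)=\sum_{n>0}\frac{U_n}{p^n-1}\,\frac{z^n}n,\qquad F=e^b,\qquad \mathcal Q=\mathcal R^+\exp\Big(\sum_{n>0}Y_n\frac{z^n}n\Big)\mathcal R^-T .$$

Properties (B1)–(B3) pass from $\mathcal R$ to $\mathcal RF^{-1}$, by (10) and additivity. We have proved the following.

**Result 1.** *For all $V,W$ we have $\mathcal R=\mathcal QF$. The factor $\mathcal Q$ is rational, obeys* (B1)–(B3), *and has its finite poles in the cosets $(a'/a)q^{\mathbb Z}$. The factor $F$ commutes with $\mathcal H\otimes\mathcal H$ and is multiplicative under tensor products.*

## 6. The normalisation of the braiding, $|q|=1$.

Let $R(V,W)$ be the radius of the largest disk about 0 to which $\mathcal R_{VW}$ extends meromorphically. We set it equal to 0 if the series diverges. By Result 1 we may compute it from $F$, which obeys

$$F(pz)=G(z)F(z),\qquad G(z)=\exp\sum_{n>0}U_n\frac{z^n}n .\tag{11}$$

The function $G$ is rational. If $U_n\equiv0$, then $\mathcal R$ is rational. Otherwise let $c_*$ be the largest modulus of an exponent in $U_n$, and let $\rho$ be the radius of convergence of $b$. Since $|p^n-1|\le2$, we have $\rho\le1/c_*$.

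Suppose that $F$ were meromorphic in $|z|<\rho'$, with $\rho'>\rho$. In $|z|<\min(\rho',1/c_*)$ the function $G$ is holomorphic and invertible. There the poles of $F^{\pm1}$ form a discrete set which avoids 0 and is invariant under an irrational rotation, so there are none. Hence $B=zF^{-1}F'=zb'$ is holomorphic in this disk, which forces $\rho=1/c_*<\rho'$.

Now (11) gives

$$B(pz)-B(z)=\sum_{n>0}U_nz^n.\tag{12}$$

Take an exponent $c$ with $|c|=c_*$. The right hand side has exactly one pole in the orbit $c^{-1}p^{\mathbb Z}$. The function $B$ has finitely many poles in this orbit. If it has none, neither has the left hand side. If its first and last poles are $p^j/c$ and $p^k/c$, then the left hand side has the two poles $p^{j-1}/c$ and $p^k/c$. Both cases are contradictory, so $R(V,W)=\rho$.

Finally we use a rotation argument which is familiar for $q$-series. If $F$ continued meromorphically across one point of $|z|=\rho$, then by (11) it would continue to a family of equal disks covering the circle. This would give a larger disk of meromorphy. We conclude:

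**Result 2.** *The series $\mathcal R_{VW}$ is rational if and only if $U_n\equiv0$. In every other case*

$$R(V,W)^{-1}=\limsup_{n\to\infty}\Big\|\frac{U_n}{p^n-1}\Big\|^{1/n}\ \ge\ c_*,\tag{13}$$

*and if $R(V,W)>0$, the circle $|z|=R(V,W)$ is a natural boundary even for meromorphic continuation.*

## 7. The convergence of the braiding by number theory, $|q|=1$.

We use two standard facts on continued fractions [HW]. The first is

$$\frac1{2s_ks_{k+1}}<\Big|\tau-\frac{r_k}{s_k}\Big|<\frac1{s_ks_{k+1}}.$$

The second is that $r/s$ is a convergent if $|\tau-r/s|<1/(2s^2)$.

Let $\mathcal P$ be a nonempty set of $\ell$-th roots of unity, and let $\delta_n$ be the distance from $q^n$ to $\mathcal P$. Let $n_k$ be the least $n\ge1$ with $e^{2\pi inr_k/s_k}\in\mathcal P$. If there is none, put $n_k=\infty$. When $n_k$ is finite, $s_k/\ell\le n_k\le s_k$. We claim that

$$\limsup_{n\to\infty}\frac{-\log\delta_n}{n}=\limsup_{k\to\infty}\frac{\log s_{k+1}}{n_k}.\tag{14}$$

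Both sides are nonnegative. For finite $n_k$ we have $\delta_{n_k}\le2\pi/s_{k+1}$, which gives $\ge$.

Conversely, suppose that $\delta_n<e^{-\epsilon n}$ with $n$ large. There is a $y\in\ell^{-1}\mathbb Z$ with $e^{2\pi iy}\in\mathcal P$ and $|n\tau-y|\le\delta_n/4$. Then $y/n$ is a convergent $r_k/s_k$, with $s_k\le\ell n$ and $n_k\le n$, and $k\to\infty$ with $n$. So

$$\delta_n\ge4n\Big|\tau-\frac{r_k}{s_k}\Big|>\frac2{\ell s_{k+1}},$$

which gives $\le$.

Suppose that $\mathcal P$ consists of all the primitive $N$-th roots of unity, for $N$ in a set $\mathcal N$. Then $n_k=s_k/N$, where $N$ is the largest element of $\mathcal N$ dividing $s_k$. In this case (14) equals $\max_{N\in\mathcal N}N\gamma_N$.

Now take $V,W\in\mathcal C$. Write $\eta_i(n)=y_i(n,q^n)$ on $V$ and $\eta_j(n)=y'_j(n,q^n)$ on $W$. Here $y_i(t,x)$ and $y'_j(t,x)$ are polynomials in $t$ and $x^{\pm1}$. Then $X_n=\Theta(n,q^n)$, where

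$$\Theta(t,x)=-\sum_{i,j}\Gamma_{ij}(x)\,y_i(t,x)\otimes y'_j(-t,1/x).$$

Let $\mathcal P(V,W)$ be the set of poles of $\Theta$ in $x\in\mathbb C^*$. These are simple, and partial fractions identify the remainder in (9):

$$\frac{U_n}{p^n-1}=\sum_{\zeta\in\mathcal P(V,W)}\frac{A_\zeta(n)}{q^n-\zeta},$$

with nonzero matrix polynomials $A_\zeta$. The norm of this sum is at most a polynomial in $n$ divided by $\delta_n$. When $\delta_n$ is exponentially small, the nearest pole dominates and the norm is at least a constant divided by $\delta_n$. Also $c_*=1$. So $-\log R(V,W)$ is given by (14). By Result 1, $\mathcal Q$ has no poles in the unit disk, so this is the radius of convergence of $\mathcal R_{VW}$.

If $V$ and $W$ are simple, the $A_\zeta$ are scalars by (10), and we can read them off from the highest weight vectors. If the $i$-th Drinfeld polynomial of $V$ is $\prod_s(1-q^{m_s}u)$, then $y_i$ acts on that vector by $\sum_s x^{m_s}$. So $\Theta$ acts by a function $\theta_{VW}\in\mathbb Q(x)$, whose poles form complete sets of primitive roots of unity. For $V_i$ and $V_j$ this function is $-\Gamma_{ij}$.

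**Result 3.** *Let $V,W\in\mathcal C$. If $\mathcal P(V,W)$ is empty then $\mathcal R_{VW}$ is rational. Otherwise its radius of convergence is*

$$R(V,W)=\exp\Big(-\limsup_{k\to\infty}\frac{\log s_{k+1}}{n_k}\Big),$$

*with $n_k$ defined by $\mathcal P(V,W)$. For simple $V,W$ this is $\exp(-\max_NN\gamma_N)$, where $N$ runs over the orders of the roots of unity which are poles of $\theta_{VW}$.*

For the two dimensional representation of $sl_2$ we have $\theta_{VV}=(1-x^2)/(1+x^2)$. The eigenvalue of $\mathcal R_{VV}(z^2)$ on the highest weight vector is then exactly (1). So (1) has radius $e^{-2\gamma_4}$, and when this is positive it cannot be continued across any arc of its circle of convergence.

For arbitrary $V,W$, put $m=\max|a/a'|$ and let $\mathcal P$ be the set of all roots of $\det C$. Then $\|X_n\|$ is at most a polynomial in $n$ times $m^n/\delta_n$, and $\mathcal R^\pm$ have no poles in $|z|<1/m$. In the other direction, each root of $\det C$ is a pole of some $\Gamma_{ij}$. So (14) and Result 3 give the following.

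**Result 4.** *Every $\mathcal R_{VW}$ converges for $|z|<e^{-\beta}/m$, and $\min_{i,j}R(V_i,V_j)=e^{-\beta}$. In particular, $\mathcal R$ converges near 0 on all finite dimensional representations if and only if $\beta<\infty$.*

For example, the condition for $E_8$ is that $\log s_{k+1}=O(s_k)$ along the denominators divisible by 60. For $E_6$ we replace 60 by 3, and for $B_n$, $D_n$ and $E_7$ by 4.

Outside $\mathcal C$, cancellation in $U_n$ can compete with the small denominators, but there is still an exact formula. Suppose that $U_n=\sum_cc^n\pi_c(n)$ is not identically zero, and put $J=\sum_c(1+\deg\pi_c)$. Let $t_k$ be the convergent denominators of $\ell\tau$. Then

$$R(V,W)^{-1}=\max\Big\{c_*,\ \max_{1\le j\le J}\ \limsup_{k\to\infty}\big(t_{k+1}\|U_{jt_k}\|\big)^{1/(jt_k)}\Big\}.\tag{15}$$

To prove this, rescale so that $c_*=1$. The inequality $\ge$ follows from (13) and $|p^{jt_k}-1|\le2\pi j/t_{k+1}$.

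For $\le$, the terms of (13) with $|p^n-1|\ge2/n$ contribute at most 1. For the others, $n=jt_k$ and $|p^n-1|\ge2/t_{k+1}$, and $k\to\infty$ with $n$. The sequence $j\mapsto U_{jt_k}$ obeys a linear recurrence of order $J$ whose characteristic roots have modulus at most 1. Solving it one linear factor at a time gives

$$\|U_{jt_k}\|\le J(2j)^J\max_{1\le i\le J}\|U_{it_k}\|.$$

This deals with $j>J$, since $y^{1/j}\le\max(1,y^{1/i})$ for $i\le j$.

## 8. The uniqueness of the braiding

We first find the endomorphisms of $V(z)\otimes W$ over a field $K\supset\mathbb C(z)$. Let $M$ be one. By (7), $M_0=LML^{-1}$ commutes with the $D_{i,n}$. So $M_0$ is diagonal and commutes with the $H$'s in each factor, and $M-M_0$ is lowering.

The highest components of $[\Delta e_i,M]=0$ and $[\Delta f_i,M]=0$ are

$$[e_i\otimes1,M_0]=0,\qquad [1\otimes f_i,M_0]=0 .$$

In a finite dimensional representation, a highest or lowest weight vector of weight zero is invariant. Applied to the adjoint action, this shows that $M_0$ commutes with $U_q(\mathfrak g)$ in each factor. By (3) it commutes with $\mathcal H\otimes\mathcal H$, and then $M=M_0$ by (8). So

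$${\rm End}_{\mathcal H}\big(V(z)\otimes W\big)={\rm End}_{\mathcal H}V\otimes{\rm End}_{\mathcal H}W\otimes K.\tag{16}$$

Now let $\Psi$ be a braiding on $A$, and put $\mathcal Z=\mathcal Q^{-1}\Psi$. By (B1), $\mathcal Z_{VW}$ lies in the algebra (16), with $K$ the meromorphic functions on $A$. By (B2) it lies in the centre. By (B2) and (B3) it is multiplicative under tensor products.

Functoriality under the evaluation $V^*\otimes V\to\mathbb C$ shows that $\mathcal Z_{V^*,W}$ is the transpose of $\mathcal Z_{VW}^{-1}$ in the first factor. Applying this twice gives $\mathcal Z_{V^{**},W}=\mathcal Z_{VW}$, and hence $\mathcal Z_{V(p),W}=\mathcal Z_{VW}$.

Replacing $V$ by $V(p)$ does not change the remainder $U_n$. So (B4) for $\mathcal R$ gives $\mathcal Q_{V(p),W}(z)=\mathcal Q_{VW}(pz)G(z)$. Then (B4) for $\Psi$ gives

$$\mathcal Z(pz)=G(z)\mathcal Z(z).$$

Suppose that $A$ meets the open unit disk, in an annulus $A'$. On $A'$ the function $G$ is holomorphic and invertible. As in Section 6, $\mathcal Z^{\pm1}$ have no poles there. The function $B=z\mathcal Z^{-1}\mathcal Z'$ obeys (12), so for $n>0$ its Laurent coefficients are $U_n/(p^n-1)$. Thus $b$ converges for $|z|<\min(\rho_2,1)$.

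The holomorphic function $\mathcal ZF^{-1}$ on $A'$ is invariant under rotation by $p$, so it is a constant $\chi$. Then $\Psi\chi^{-1}$ continues $\mathcal R_{VW}$ meromorphically to $|z|<\rho_2$. This holds for all $V,W\in\mathcal C$, so $\rho_2\le e^{-\beta}$ by Result 4.

If $A$ does not meet the open unit disk, we apply this argument to $\Psi^\dagger$. Conversely, $\mathcal R$ and $\mathcal R^\dagger$ converge in the regions obtained, by Result 4.

**Result 5.** *A braiding on $A$ exists if and only if $A$ lies in $|z|<e^{-\beta}$ or in $|z|>e^{\beta}$. It is then $\mathcal R\chi$ or $\mathcal R^\dagger\chi$ respectively. Here $\chi_{VW}$ is a constant central element of ${\rm End}_{\mathcal H}V\otimes{\rm End}_{\mathcal H}W$, and so is a number when $V$ and $W$ are simple.*

In particular, there is never a braiding on an annulus containing the unit circle. If $\beta=\infty$, there is none on any annulus.

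## 9. The convergence of the braiding by Hausdorff measure, $|q|=1$.

Let $\mu_\sigma$ be the Hausdorff measure for the gauge $h_\sigma(t)=(\log 1/t)^{-\sigma}$. If $\beta>0$, then for some integer $j$ there are infinitely many fractions with $|\tau-r/s|<e^{-s/j}$. Since $\sum_s s\,(s/j)^{-\sigma}$ converges for $\sigma>2$, these $\tau$ form a $\mu_\sigma$-null set for $\sigma>2$.

For the other direction we use two theorems.

- If $\psi\ge0$ and $\sum\varphi(s)\psi(s)=\infty$, with $\varphi$ Euler's function, then almost every $\tau$ has infinitely many reduced fractions with $|\tau-r/s|\le\psi(s)$ [KM].
- Let $h$ be a gauge with $h(t)/t$ monotonic near 0, and take intervals whose radii $t_j$ tend to 0. If the concentric intervals of radii $h(t_j)$ have a limsup set of full Lebesgue measure in $[0,1]$, then the original limsup set has the same $h$-measure as $[0,1]$ [BV].

Take the intervals of radius $e^{-s\sqrt{\log s}}$ about the reduced fractions $r/s$ with $\ell\mid s$. The gauge $h_2$ turns this radius into $1/(s^2\log s)$, and

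$$\sum_{\ell\mid s}\frac{\varphi(s)}{s^2\log s}=\infty .$$

So the limsup set has infinite $\mu_2$-measure. Each irrational number in it has $\gamma_N=\infty$ for all $N\mid\ell$.

We can also prescribe $\beta$. Given two consecutive denominators, a partial quotient at most $\ell$ makes the next denominator prime to $\ell$. A second one puts the following denominator $s$ in any chosen class modulo $\ell$. Choose the class 0, take $\lceil e^{ws}\rceil$ as the next partial quotient, and repeat. Then $\gamma_N=w$ for all $N\mid\ell$, where $w\ge0$ is arbitrary.

**Result 6.** *For each $\mathfrak g$, the critical radius $e^{-\beta}$ takes every value in $[0,1]$. The sets of $\tau$ where it is less than 1, and where it is 0, both have $\mu_\sigma$-measure zero for $\sigma>2$ and infinite $\mu_\sigma$-measure for $0<\sigma\le2$.*

The dependence on $\mathfrak g$ is real. Run the last construction modulo 12, with the class 4 and partial quotient $\lceil e^{s^2}\rceil$. Then the braiding diverges for $sl_2$ but has critical radius 1 for $sl_3$. With the class 3, the two cases are exchanged.

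## 10. The case of a multivalued braiding

We now put $z=e^{2\pi iu}$ and allow $\Psi$ to be meromorphic in $u\in\mathbb C$. In (B4), $qz$ then means $u+\tau$. For scalar factors, replacing infinite products by double sine functions is a known device [JM]. Result 1 lets us apply it to the whole of $\mathcal C$ at once.

For $V,W\in\mathcal C$ write

$$U_n=\sum_{m=0}^{\ell-1}\sum_{k\ge0}n^kq^{mn}Z_{km}.$$

The $Z_{km}$ commute with each other and with $\mathcal H\otimes\mathcal H$. They are functorial and additive under tensor products. Each $Z_{0m}$ is diagonalisable with integer eigenvalues, and the others are nilpotent.

With $\partial=z\,d/dz=(2\pi i)^{-1}d/du$ and $E(z)=\exp\sum_{n>0}z^n/(n(p^n-1))$, we have

$$F(z)=\prod_mE(q^mz)^{Z_{0m}}\,\exp\sum_{m}\sum_{k\ge1}Z_{km}\,\partial^k\log E(q^mz),\qquad E(pz)=\frac{E(z)}{1-z}.\tag{17}$$

Put $\omega=\ell\tau$. The double sine function $S_2(u\,|\,\omega,1)$ is meromorphic on $\mathbb C$ for every $\omega>0$, and obeys $S_2(u+\omega)=S_2(u)/(2\sin\pi u)$ [JM]. So

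$$\hat E(u)=S_2(u\,|\,\omega,1)\,e^{-\pi iu(u-\omega-1)/(2\omega)}$$

obeys $\hat E(u+\omega)=\hat E(u)/(1-z)$, the same equation as $E$.

Define $\hat F(u)$ by (17), with $\hat E(u+m\tau)$ in place of $E(q^mz)$. The powers are integral and the exponential is a finite sum, so $\hat F$ is meromorphic and generically invertible. By the properties of the $Z_{km}$ and Result 1, the product $\mathcal Q\hat F$ obeys (B1)–(B3).

It remains to check (B4). Replacing $V$ by $V(q)$ permutes the $Z_{km}$ cyclically in $m$. The equation for $E$ therefore gives $F_{V(q),W}(z)=F_{VW}(qz)G_1(z)^{-1}$, with the rational function

$$G_1(z)=\exp\Big(-\sum_{k\ge0}Z_{k,\ell-1}\,\partial^k\log(1-z)\Big).$$

By (B4) for $\mathcal R$, it follows that $\mathcal Q_{V(q),W}(z)=\mathcal Q_{VW}(qz)G_1(z)$. The equation for $\hat E$ gives $\hat F_{V(q),W}(u)=\hat F_{VW}(u+\tau)G_1(z)^{-1}$, so $G_1$ cancels in $\mathcal Q\hat F$. Shifting both $V$ and $W$ by $q$ changes neither $\mathcal R$ nor $U_n$, which gives the other half of (B4).

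**Result 7.** *For every $\mathfrak g$ and every irrational $\tau\in(0,1)$, the family $\mathcal Q(e^{2\pi iu})\hat F(u)$ is a braiding of $\mathcal C$ which is meromorphic on the whole $u$-plane.*

So both the natural boundary and the arithmetic condition disappear once the braiding is not required to be single valued in $z$.
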